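\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\VERT}{\vert\kern-0.3ex\vert\kern-0.3ex\vert}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the optimal rate of convergence\\ for stochastic Burgers-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
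\maketitle

\begin{abstract}
Hairer and Matetski showed that spatial approximations of Burgers-type systems with additive space-time white noise converge uniformly at every rate below $\frac12$. Their proof uses rough paths of arbitrarily high order. We give an elementary proof, under slightly weaker assumptions. After expanding the nonlinearity in plane waves, one only has to estimate $e^{ik\cdot X}\partial_xX$, where $X$ solves the linear equation. The component along $k$ is a derivative, and the component orthogonal to $k$ is a product of independent factors. What remains is a single application of Gronwall's lemma in a Sobolev space.
\end{abstract}

\section{Introduction}

This article is about spatial approximations of the system
\begin{equation}\label{e:burgers}
du=\bigl[\nu\Delta u+F(u)+G(u)\partial_xu\bigr]\,dt+\sigma\,dW\;,\qquad u(0)=u^0\;,
\end{equation}
for an $\R^n$-valued function $u$ on the circle $\T=\R/2\pi\Z$. The coefficients are $F\in\C^1(\R^n,\R^n)$ and $G\in\C^\infty(\R^n,\R^{n\times n})$, the constants $\nu,\sigma$ are positive, and $W$ is a cylindrical Wiener process on $L^2(\T,\R^n)$.

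Solutions are only as regular in $x$ as Brownian motion, so $G(u)\partial_xu$ has no classical meaning unless $G$ is a gradient. Hairer \cite{Hai11} defined this term as a rough integral in the space variable and proved well-posedness. Natural approximations of \eqref{e:burgers} converge to an equation with an additional reaction term. This was shown by Hairer and Maas \cite{HM12} for gradients, with rate almost $\frac18$, and by Hairer, Maas and Weber \cite{HMW14} for general $G$ and multiplicative noise, with rate almost $\frac16$. For additive noise, Hairer and Matetski \cite{HM16} reached every rate below $\frac12$, which matches the barrier known for $G=0$ \cite{DG01}. They compare rough integrals in H\"older spaces of small exponent $\alpha$. This requires iterated integrals up to order $\lfloor1/\alpha\rfloor$, the integration theory of \cite{Gub10}, the Gaussian rough path bounds of \cite{FGGR16}, and several estimates from \cite{HMW14}. We know of no other proof for general $G$.

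The proof given here needs none of these tools. As in \cite{DPD03}, write $u=X+w$, where $X$ solves the linear equation and $w$ has one derivative. After localisation $G$ is periodic, $G(u)=\sum_kG_ke^{ik\cdot u}$, and the singular part of the nonlinearity becomes
\begin{equation}\label{e:idea}
G(X+w)\,\partial_xX=\sum_ke^{ik\cdot w}\,G_k\,\bigl(e^{ik\cdot X}\partial_xX\bigr)\;.
\end{equation}
The terms in brackets do not involve the solution. They have regularity just below $-\frac12$, so their products with $e^{ik\cdot w}\in H^1$ are classical. We can even afford to measure their discretisation error in a space close to $H^{-1}$, and this spare half derivative gives the rate $\frac12$. To estimate them, we split $\partial_xX$ into its components parallel and orthogonal to $k$. The first is handled by the chain rule, whose discrete version produces the correction term. The second is independent of $k\cdot X$, so that a variance computation suffices. Rough paths appear only because the limit is defined in terms of them.

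Several of these ingredients have been used before. The splitting of $\int e^{ik\cdot X}\circ dX$ into parallel and orthogonal parts appears in the work of Flandoli and Gubinelli on vortex filaments \cite{FG02}, and Fourier expansion is used to define stochastic line integrals pathwise in \cite{FGGT}. Expanding a nonlinearity in plane waves is also a known device in regularisation by noise \cite{CG16} and in weak universality \cite{HX19}. The Sobolev setting and the second-order expansion of the discrete derivative come from \cite{HM12}, and Lemma~\ref{l:Q} is a scalar variant of the second chaos estimates in \cite{HM12,HMW14}. Our contribution is the observation that, combined through \eqref{e:idea}, these ideas give the sharp rate directly.

\subsection{Assumptions and statement of the main result}

For $\eps\in(0,1]$, let $u_\eps$ be the mild solution of
\begin{equation}\label{e:approx}
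du_\eps=\bigl[\nu\Delta_\eps u_\eps+F(u_\eps)+G(u_\eps)D_\eps u_\eps\bigr]\,dt+\sigma H_\eps\,dW\;,\qquad u_\eps(0)=u^0_\eps\;,
\end{equation}
where $\Delta_\eps$, $D_\eps$ and $H_\eps$ multiply the $\ell$th Fourier coefficient by $-\ell^2m(\eps\ell)$, $i\ell g(\eps\ell)$ and $h(\eps\ell)$ respectively.

\begin{assumption}\label{a:m}
The function $m\colon\R\to(0,\infty]$ is even and bounded below by some $c_m\in(0,1)$. It is $\C^1$ on an interval $[-\delta,\delta]$ and $m(0)=1$. The total variation of $y\mapsto e^{-ty^2m(y)}$ is bounded uniformly in $t>0$.
\end{assumption}

\begin{assumption}\label{a:g}
One has $iyg(y)=\int e^{iyz}\mu(dz)$ for a finite signed measure $\mu$ on $\R$ with $\mu(\R)=0$, $\int z\,\mu(dz)=1$ and $\int z^2\,|\mu|(dz)<\infty$.
\end{assumption}

\begin{assumption}\label{a:h}
The function $h$ is even, bounded and differentiable at $0$, with $h(0)=1$. The function $h^2/m$ has finite total variation.
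\end{assumption}

These conditions are implied by those of \cite{HM16}, which in addition ask for all moments of $|\mu|$, for $h/(m+1)$ to have finite variation, and for $h$ to be twice differentiable at $0$.

Let $\bar u$ be the solution of \eqref{e:burgers}, in the sense recalled in Section~\ref{s:def}, with $F$ replaced by $\bar F=F-\Lambda\dv G$. Here $(\dv G)_i=\sum_j\partial_jG_{ij}$ and
\[
\Lambda=\frac{\sigma^2}{2\pi\nu}\int_0^\infty\!\!\int_\R\frac{(1-\cos(yr))\,h^2(r)}{r^2m(r)}\,\mu(dy)\,dr\;.
\]
Set $\tau^*_K=\inf\{t\ge0:\|\bar u(t)\|_{\C^0}\ge K\}$, so that $\tau^*=\lim_{K\to\infty}\tau_K^*$ is the blow-up time of $\bar u$. We denote the error by
\[
\mathcal E_\eps(t)=\sup_{s\in[0,t]}\|\bar u(s)-u_\eps(s)\|_{\C^0}\;,
\]
with the value $+\infty$ if $u_\eps$ has blown up by time $t$.

\begin{theorem}\label{t:main}
Suppose that $\E\|u^0\|_{\C^\eta}+\sup_\eps\E\|u^0_\eps\|_{\C^\eta}<\infty$ for every $\eta\in(0,\frac12)$. Let $\lambda\in(0,\frac12)$, and suppose that $\mathcal D_\eps:=\|u^0-u^0_\eps\|_{\C^0}+\eps^\lambda$ tends to $0$ in probability.

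\smallskip\noindent
\textup{(a)} For every $K>0$,
\[
\lim_{M\to\infty}\limsup_{\eps\downarrow0}\PP\bigl[\mathcal E_\eps(\tau^*_K\wedge K)\ge M\mathcal D_\eps\bigr]=0\;.
\]
\textup{(b)} If $r_\eps>0$ are numbers with $\mathcal D_\eps/r_\eps\to0$ in probability, then there are stopping times $\tau_\eps$ such that $\tau_\eps\to\tau^*$ almost surely and
\begin{equation}\label{e:main}
\lim_{\eps\downarrow0}\PP\Bigl[\sup_{t\in[0,\tau_\eps]}\|\bar u(t)-u_\eps(t)\|_{\C^0}\ge r_\eps\Bigr]=0\;.
\end{equation}
In particular, \eqref{e:main} holds with $r_\eps=\eps^{\frac12-\alpha}$ whenever $\alpha\in(0,\frac12)$ and $\E\|u^0-u^0_\eps\|_{\C^0}=o(\eps^{\frac12-\alpha})$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite[Theorem~1.1]{HM16}, the hypothesis on the initial error is $\E\|u^0-u^0_\eps\|_{\C^\alpha}\le C\eps^{\frac12-\alpha}$, and the conclusion is \eqref{e:main} with $r_\eps=\eps^{\frac12-\alpha}$. Read with one single value of $\alpha$, this fails for a trivial reason: if $u^0_\eps-u^0$ is a constant vector of length $\eps^{\frac12-\alpha}$, then the hypothesis holds and the conclusion is violated at $t=0$. Some slack is therefore necessary, and Theorem~\ref{t:main} shows that any amount suffices. Under that hypothesis, it gives \eqref{e:main} with $r_\eps=M_\eps\eps^{\frac12-\alpha}$ for every $M_\eps\to\infty$, and so with every exponent larger than $\alpha$. If the hypothesis holds for all small $\alpha$, then the conclusion holds for all $\alpha\in(0,\frac12)$ exactly as stated there.
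\end{remark}

\begin{remark}
The proof uses the smoothness of $G$ only through $\sum_k(1+|k|)^4|G_k|<\infty$. Hence $G\in\C^r$ for one integer $r>4+\frac n2$ gives every rate below $\frac12$, whereas the argument of \cite{HM16} gives rates below $\frac12-\frac1r$. On the other hand, the proof relies on the noise being additive.
\end{remark}

Rescaling $t$ and $u$ reduces the theorem to the case $\nu=\sigma=1$, which we assume from now on.

\subsection{Structure of the article}

Section~\ref{s:def} recalls the definition of $\bar u$, and Section~\ref{s:approx} puts \eqref{e:approx} in the same form. Section~\ref{s:waves} contains the estimate on $e^{ik\cdot X}\partial_xX$, which is the core of the argument. Theorem~\ref{t:main} is proved in Section~\ref{s:conv}. Appendix~\ref{s:app} proves the bounds on Fourier multipliers used along the way.

\subsection{Spaces, norms and notation}

We write $\C^0$ for the continuous functions on $\T$ with the supremum norm, $\C^\eta$ for the H\"older spaces, and $\delta_zf=f(\cdot+z)-f$. Fourier series are normalised by $f=\sum_\ell\hat f(\ell)e^{i\ell x}$, and $P_N$ is the projection onto the modes $|\ell|\le N$. With $\jb\ell=1+|\ell|$, the norm of the Sobolev space $H^a$ is given by $\|f\|_a^2=\sum_\ell\jb\ell^{2a}|\hat f(\ell)|^2$. Recall that $\C^\eta\subset H^a$ for $a<\eta$, and $H^b\subset\C^0$ for $b>\frac12$. Constants in $\lesssim$ never depend on $\eps$.

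We use two standard inequalities. First, for $b>\frac12$ and $0\le a\le b$,
\begin{equation}\label{e:prod}
\|f_1f_2\|_a\lesssim\|f_1\|_a\|f_2\|_b\;,\qquad\|f_1f_2\|_{-b}\lesssim\|f_1\|_a\|f_2\|_{-a}\;.
\end{equation}
The first bound interpolates between $H^b\subset L^\infty$ and the algebra property of $H^b$, and the second is its dual. Second, for $\Phi$ bounded and Lipschitz and $a\in[0,1]$,
\begin{equation}\label{e:comp}
\|\Phi(f)\|_a\lesssim\sup|\Phi|+\operatorname{Lip}(\Phi)\,\|f\|_a\;,
\end{equation}
as one sees by expressing the norm through the differences $\delta_zf$.

For random $f$ we set $\VERT f\VERT_a=(\E\|f\|_a^p)^{1/p}$. Bounds in this norm are claimed for every $p\in[2,\infty)$, with constants depending on $p$. If the Fourier coefficients of $f$ lie in the Wiener chaoses of order at most two, it is enough to check $p=2$, by Nelson's estimate \cite[Chapter~5]{Jan97} and Minkowski's inequality.

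\section{Definition of the solution}\label{s:def}

Extend $W$ to negative times. The Fourier coefficients of its components are Brownian motions with $\E|\hat W^i(t,\ell)|^2=|t|/2\pi$. Define $X_\eps$ by $\hat X_\eps(t,0)=\hat W(t,0)$ and
\begin{equation}\label{e:X}
\hat X_\eps(t,\ell)=h(\eps\ell)\int_{-\infty}^te^{-\ell^2m(\eps\ell)(t-s)}\,d\hat W(s,\ell)\;,\qquad\ell\ne0\;,
\end{equation}
and define $X$ by the same formulas with $h=m=1$. The pair $(X,X_\eps)$ is centred Gaussian, its law is invariant under translations of $\T$, and its $n$ components are independent and identically distributed.

Each $X(t)$ has a canonical lift $\mathbf X(t)$ to a rough path in the variable $x$, of any H\"older exponent in $(\frac13,\frac12)$. For $w\in\C^1$, we denote by $G(X+w)\circ\partial_xX$ the distribution that maps a test function $\varphi$ to the rough integral $\int_\T\varphi\,G(X+w)\,d_xX$. Let $S_t=e^{t\Delta}$ and $U(t)=S_t(u^0-X(0))$. By definition, $\bar u=X+U+\bar v$, where $\bar v$ takes values in $\C^1$ and, with $w=U+\bar v$,
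\begin{equation}\label{e:mild}
\bar v(t)=\int_0^tS_{t-s}N(s)\,ds\;,\qquad N=\bar F(\bar u)+G(\bar u)\,\partial_xw+G(X+w)\circ\partial_xX\;.
\end{equation}
This is the notion of solution from \cite{Hai11}, in the form used in \cite{HM16}. We need two facts about it. They say that $\bar u$ exists and which integral is meant, and neither contains a rate of convergence.

\begin{itemize}
\item[(R1)] Almost surely, \eqref{e:mild} has a unique solution on $[0,\tau^*)$. The function $\bar u$ is continuous, and $\bar v$ is bounded in $\C^1$ on $[0,\tau^*_K\wedge K]$ for every $K$. This is the well-posedness theorem of \cite[Section~3.2]{Hai11}, applied after cutting off the coefficients outside a large ball.

\item[(R2)] Let $\tilde X_\eps$ be the convolution of $X$ in $x$ with $\eps^{-1}\varrho(\cdot/\eps)$, where $\varrho$ is a smooth, even, compactly supported probability density. For each $t$, the path $\tilde X_\eps(t)$ with its iterated integrals converges in probability to $\mathbf X(t)$ in the H\"older rough path topology; see \cite{FV10} and \cite[Remark~3.2]{Hai11}. Along any sequence for which this convergence holds, continuity of the rough integral (\cite{Gub04}, \cite[Section~2]{Hai11}) gives
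\[
G(\tilde X_\eps+w)\,\partial_x\tilde X_\eps\to G(X+w)\circ\partial_xX
\]
in the sense of distributions, for every $w\in\C^1$.
\end{itemize}

Note that $\tilde X_\eps$ is the process \eqref{e:X} with $m=1$ and $h(y)=\int e^{iyz}\varrho(z)\,dz$. All bounds on $X_\eps$ below therefore apply to $\tilde X_\eps$, as well as to $X$.

\section{Solutions of the approximate equations}\label{s:approx}

Let $S^\eps_t=e^{t\Delta_\eps}$ and $U_\eps(t)=S^\eps_t(u^0_\eps-X_\eps(0))$. Writing $u_\eps=X_\eps+U_\eps+v_\eps$ and $w_\eps=U_\eps+v_\eps$, the mild form of \eqref{e:approx} is
\begin{equation}\label{e:mildeps}
v_\eps(t)=\int_0^tS^\eps_{t-s}N_\eps(s)\,ds\;,\qquad N_\eps=F(u_\eps)+G(u_\eps)D_\eps w_\eps+G(X_\eps+w_\eps)D_\eps X_\eps\;.
\end{equation}
By Assumption~\ref{a:g}, $D_\eps f=\eps^{-1}\int\delta_{\eps y}f\,\mu(dy)$, so $D_\eps$ is bounded on $\C^0$ for fixed $\eps$. In view of Lemma~\ref{l:mult}, Picard iteration gives a unique maximal solution $v_\eps$, which is continuous with values in $H^1$. If $F$ and $G$ are bounded, then $N_\eps$ grows linearly in $\|u_\eps\|_{\C^0}$ and the solution is global.

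The It\^o isometry gives, for each component $i$ and $\ell\neq0$,
\begin{equation}\label{e:var}
\E|\hat X^i_\eps(t,\ell)|^2=\frac{h^2(\eps\ell)}{4\pi\ell^2m(\eps\ell)}\lesssim\ell^{-2}\;.
\end{equation}

\begin{lemma}\label{l:X}
Let $T>0$ and $\eta,\lambda\in(0,\frac12)$. Uniformly in $t\le T$, $\ell\ne0$ and $x,z$,
\begin{gather}
\E|\hat X_\eps(t,\ell)-\hat X(t,\ell)|^2\lesssim\eps^2\wedge\ell^{-2}\;,\qquad\E|\delta_zX_\eps(t,x)|^2\lesssim|z|\;,\label{e:X1}\\
\VERT X_\eps(t)\VERT_\eta\lesssim1\;,\qquad\VERT X_\eps(t)-X(t)\VERT_0\lesssim\eps^{1/2}\;,\label{e:X2}\\
\E\|X_\eps(0)\|_{\C^\eta}\lesssim1\;,\qquad\E\sup_{t\le T}\|X_\eps(t)-X(t)\|_{\C^0}\lesssim\eps^\lambda\;.\label{e:X3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:symb} and \eqref{e:d}, the kernels in \eqref{e:X} for $X_\eps$ and $X$ differ by at most a multiple of $(1\wedge\eps|\ell|)e^{-c_m\ell^2(t-s)/2}$. This gives the first bound in \eqref{e:X1}. The second one and \eqref{e:X2} follow by summing over $\ell$, using \eqref{e:var} and
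\begin{equation}\label{e:sum}
\sum_{\ell\ne0}z^2\wedge\ell^{-2}\lesssim|z|\;.
\end{equation}
The time increments of each mode satisfy $\E|\hat X_\eps(t,\ell)-\hat X_\eps(t',\ell)|^2\lesssim|t-t'|\wedge\ell^{-2}$. Hence the Gaussian field $X_\eps-X$ has variance $O(\eps)$, and its increments over a space-time distance $d\lesssim1$ have variance at most a multiple of $\eps\wedge d^{1/2}\le\eps^{2\lambda}d^{1/2-\lambda}$. Kolmogorov's criterion now gives the second bound in \eqref{e:X3}. It gives the first one from \eqref{e:X1}.
\end{proof}

\section{Estimates on the plane waves}\label{s:waves}

Fix $T,L>0$ and the lattice $\Gamma=L^{-1}\Z^n$. For $\kappa\in(0,\frac12)$ we set
\begin{equation}\label{e:exp}
\beta=\tfrac12-\kappa\;,\qquad\gamma=\tfrac12+\kappa\;.
\end{equation}
In this section $\lambda\in[0,\beta]$ is arbitrary. The time $t$ is suppressed from the notation, and all bounds are uniform in $t\le T$ and $k\in\Gamma$. The objects to be estimated are
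\[
\xi^\eps_k=e^{ik\cdot X_\eps}D_\eps X_\eps\;,\qquad\tilde\xi^\eps_k=e^{ik\cdot\tilde X_\eps}\partial_x\tilde X_\eps\;.
\]

\subsection{Two Gaussian estimates}

The first lemma will handle the component orthogonal to $k$.

\begin{lemma}\label{l:ind}
Let $a\ge0$, and let $\zeta$ be a centred Gaussian distribution on $\T$ with translation invariant law and $\E|\hat\zeta(\ell)|^2\le C^2\jb\ell^{2a}$. Let $f\in L^p(\Omega,H^a)$ be independent of $\zeta$. Then $f\,P_N\zeta$ converges in $L^p(\Omega,H^{-\gamma-a})$ as $N\to\infty$, and its limit $f\zeta$ satisfies
\[
\VERT f\zeta\VERT_{-\gamma-a}\lesssim C\,\VERT f\VERT_a\;.
\]
\end{lemma}

\begin{proof}
The coefficients $\hat\zeta(\ell)$ are orthogonal and $\jb\ell\le\jb j\jb{j-\ell}$. Therefore
\[
\E\bigl[\|fP_N\zeta\|^2_{-\gamma-a}\,\big|\,f\bigr]\le C^2\sum_j\jb j^{-2\gamma-2a}\sum_{|\ell|\le N}\jb\ell^{2a}|\hat f(j-\ell)|^2\le C^2\|f\|_a^2\sum_j\jb j^{-2\gamma}\;,
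\]
and the last sum is finite. Given $f$, the product $fP_N\zeta$ is Gaussian, so the corresponding bound holds for conditional $p$th moments. The same computation for $P_N-P_{N'}$ and dominated convergence show that the sequence is Cauchy.
\end{proof}

This product is bilinear, and it is the pointwise product when $f$ is bounded and $\zeta\in L^2$. The second lemma explains where $\Lambda$ comes from.

\begin{lemma}\label{l:Q}
Let $\phi_\eps=\theta\cdot X_\eps$ for a unit vector $\theta\in\R^n$, and let
\[
Q_\eps=\frac1{2\eps}\int(\delta_{\eps y}\phi_\eps)^2\,\mu(dy)\;.
\]
Then $\VERT Q_\eps-\Lambda\VERT_{-\lambda}\lesssim\eps^\lambda$.
\end{lemma}

\begin{proof}
The field $\phi_\eps$ has the law of one component of $X_\eps$. By \eqref{e:var},
\[
\E Q_\eps=\eps\sum_{\ell\ge1}\Psi(\eps\ell)\;,\qquad\Psi(r)=\frac{h^2(r)}{2\pi m(r)}\int\frac{1-\cos(yr)}{r^2}\,\mu(dy)\;.
\]
This is a Riemann sum for $\Lambda=\int_0^\infty\Psi$. The function $(1-\cos r)/r^2$ has finite variation on $\R_+$, so $r\mapsto(1-\cos(yr))/r^2$ has supremum and variation $O(y^2)$. By Assumptions~\ref{a:g} and~\ref{a:h}, $\Psi$ has finite variation. Hence $|\E Q_\eps-\Lambda|\lesssim\eps$.

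For $z\ne0$, let $q_z=(\delta_z\phi_\eps)^2-\E(\delta_z\phi_\eps)^2$. The second moments $a_\ell$ of the Fourier coefficients of $\delta_z\phi_\eps$ satisfy $a_\ell\lesssim z^2\wedge\ell^{-2}$, and Wick's formula gives $c_j:=\E|\hat q_z(j)|^2=2\sum_\ell a_\ell a_{j-\ell}$. By \eqref{e:sum}, $c_j\lesssim|z|^3$ and $\sum_jc_j\lesssim z^2$. Since $2\lambda<1$, it follows that
\[
\E\|q_z\|^2_{-\lambda}\lesssim|z|^3\sum_{\jb j\le1/|z|}\jb j^{-2\lambda}+|z|^{2\lambda}\sum_jc_j\lesssim|z|^{2+2\lambda}\;.
\]
Thus $\VERT Q_\eps-\E Q_\eps\VERT_{-\lambda}\lesssim\eps^{-1}\int|\eps y|^{1+\lambda}\,|\mu|(dy)\lesssim\eps^\lambda$.
\end{proof}

\subsection{Convergence of the plane waves}

\begin{proposition}\label{p:waves}
There are random distributions $\xi_k$, $k\in\Gamma$, jointly measurable in $(t,\omega)$, such that, with $\bar\xi_k=\xi_k-i\Lambda k\,e^{ik\cdot X}$,
\[
\VERT\bar\xi_k\VERT_{-\gamma}\lesssim\jb k\;,\qquad\VERT\xi^\eps_k-\bar\xi_k\VERT_{-\gamma-\lambda}+\VERT\tilde\xi^\eps_k-\xi_k\VERT_{-\gamma-\lambda}\lesssim\jb k^2\eps^\lambda\;.
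\]
\end{proposition}

\begin{proof}
Let $k\ne0$ and $\theta=k/|k|$. Decompose $X=\theta\phi+\psi$ with $\phi=\theta\cdot X$, and likewise $X_\eps=\theta\phi_\eps+\psi_\eps$. Since the components of $(X,X_\eps)$ are independent copies of one centred Gaussian field, $(\phi,\phi_\eps)$ is independent of $(\psi,\psi_\eps)$. Set
\[
f=e^{ik\cdot X}=e^{i|k|\phi}\;,\qquad f_\eps=e^{ik\cdot X_\eps}=e^{i|k|\phi_\eps}\;.
\]
By \eqref{e:comp}, \eqref{e:X2} and interpolation between $H^0$ and $H^\beta$,
\begin{equation}\label{e:f}
\VERT f\VERT_\beta+\VERT f_\eps\VERT_\beta\lesssim\jb k\;,\qquad\VERT f_\eps-f\VERT_0\lesssim\jb k\eps^{1/2}\;,\qquad\VERT f_\eps-f\VERT_{\beta-\lambda}\lesssim\jb k\eps^\lambda\;,
\end{equation}
where the last bound uses $\lambda/2\beta\ge\lambda$. We define
\[
\xi_k=\theta\,\frac{\partial_xf}{i|k|}+f\,\partial_x\psi\;,
\]
with the last product given by Lemma~\ref{l:ind} for $a=0$. As a limit in $L^p(\Omega)$ of jointly measurable processes, it has a jointly measurable version. The bound on $\bar\xi_k$ follows from that lemma, \eqref{e:f} and $|k|^{-1}\le L$. We estimate the two components of $\xi^\eps_k-\bar\xi_k$ separately.

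The component orthogonal to $k$ is
\[
(f_\eps-f)\,D_\eps\psi_\eps+f\,(D_\eps\psi_\eps-\partial_x\psi)\;.
\]
By \eqref{e:var}, \eqref{e:X1} and \eqref{e:symb}, the Fourier coefficients of $D_\eps\psi_\eps$ have bounded second moments, and those of $D_\eps\psi_\eps-\partial_x\psi$ have second moments at most a multiple of $1\wedge(\eps\ell)^2\le\eps^{2\lambda}\jb\ell^{2\lambda}$. Apply Lemma~\ref{l:ind} with $a=0$ to the first product and with $a=\lambda$ to the second. By \eqref{e:f}, both are $O(\jb k\eps^\lambda)$ in $\VERT\cdot\VERT_{-\gamma-\lambda}$.

For the component along $k$, expand $\delta_zf_\eps=f_\eps\,(e^{i|k|\delta_z\phi_\eps}-1)$ to second order, put $z=\eps y$, and integrate against $\eps^{-1}\mu(dy)$. This gives the discrete chain rule
\[
f_\eps D_\eps\phi_\eps=\frac{D_\eps f_\eps}{i|k|}-i|k|f_\eps Q_\eps+R_\eps\;,\qquad|R_\eps|\le\frac{|k|^2}{6\eps}\int|\delta_{\eps y}\phi_\eps|^3\,|\mu|(dy)\;.
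\]
Consequently,
\begin{equation}\label{e:long}
\theta\cdot(\xi^\eps_k-\bar\xi_k)=\frac{D_\eps(f_\eps-f)}{i|k|}+\frac{(D_\eps-\partial_x)f}{i|k|}-i|k|f_\eps(Q_\eps-\Lambda)-i|k|\Lambda(f_\eps-f)+R_\eps\;.
\end{equation}
Since $1-\gamma=\beta$, the bounds \eqref{e:D} and \eqref{e:prod} give
\begin{align*}
\|D_\eps(f_\eps-f)\|_{-\gamma-\lambda}&\lesssim\|f_\eps-f\|_{\beta-\lambda}\;,\\
\|(D_\eps-\partial_x)f\|_{-\gamma-\lambda}&\lesssim\eps^\lambda\|f\|_\beta\;,\\
\|f_\eps(Q_\eps-\Lambda)\|_{-\gamma-\lambda}&\lesssim\|f_\eps\|_\lambda\|Q_\eps-\Lambda\|_{-\lambda}\;.
\end{align*}
Moreover, $\VERT R_\eps\VERT_0\lesssim|k|^2\eps^{1/2}$ by \eqref{e:X1} and Gaussianity. By \eqref{e:f}, Lemma~\ref{l:Q} and the Cauchy--Schwarz inequality, all five terms in \eqref{e:long} are $O(\jb k^2\eps^\lambda)$ in $\VERT\cdot\VERT_{-\gamma-\lambda}$.

For $\tilde\xi^\eps_k-\xi_k$, repeat the argument with $(\tilde X_\eps,\partial_x)$ in place of $(X_\eps,D_\eps)$. The chain rule is now exact, so only the first term of \eqref{e:long} is present. Finally, for $k=0$ we set $\xi_0=\partial_xX$ and use the estimate of the orthogonal component with $\psi=X$ and $f=f_\eps=1$.
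\end{proof}

We can now justify \eqref{e:idea}.

\begin{corollary}\label{c:ident}
Let $G(u)=\sum_{k\in\Gamma}G_ke^{ik\cdot u}$ be smooth and periodic. For almost every $(t,\omega)\in[0,T]\times\Omega$, one has for all $w\in\C^1$
\[
G(X+w)\circ\partial_xX-\Lambda\,(\dv G)(X+w)=\sum_ke^{ik\cdot w}G_k\bar\xi_k\;.
\]
\end{corollary}

\begin{proof}
The identity $G(\tilde X_\eps+w)\partial_x\tilde X_\eps=\sum_ke^{ik\cdot w}G_k\tilde\xi^\eps_k$ holds pointwise. By Proposition~\ref{p:waves} with $\lambda=\beta$, the quantity $\sum_k\jb k|G_k|\,\|\tilde\xi^\eps_k-\xi_k\|_{-1}$ tends to $0$ in measure on $[0,T]\times\Omega$. Choose a sequence $\eps\to0$ along which both this and the convergence of rough paths in (R2) hold almost everywhere. The exceptional set does not depend on $w$. By \eqref{e:prod} and \eqref{e:comp}, multiplication by $e^{ik\cdot w}$ has norm $O(\jb k(1+\|w\|_1))$ on $H^{-1}$. Passing to the limit, we obtain $G(X+w)\circ\partial_xX=\sum_ke^{ik\cdot w}G_k\xi_k$. It remains to note that $\dv G(u)=\sum_ke^{ik\cdot u}G_k\,ik$.
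\end{proof}

\section{Convergence of the approximate solutions}\label{s:conv}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $\lambda\in(0,\frac12)$, define $\kappa$ by $\lambda=\frac12-6\kappa$, and let $\beta,\gamma$ be as in \eqref{e:exp}. Fix $p=2/\kappa$ and $\eta\in(\beta,\frac12)$. We first prove (a), writing $T=K$ and $\tau=\tau^*_K\wedge K$. On the event $\{\tau=0\}$ we have $\mathcal E_\eps(\tau)\le\mathcal D_\eps$, so we may assume $\tau>0$.

\medskip\noindent\emph{Step 1: localisation.}
Replace $F$ and $G$ by functions of the same regularity which are $2\pi L$-periodic in each variable and agree with them on the ball of radius $K+1$. Then $\bar u$ still solves \eqref{e:mild} on $[0,\tau]$. The new $u_\eps$ is global, and it agrees with the old one on $[0,\tau]$ if it stays within distance $1$ of $\bar u$. Since $\mathcal D_\eps\to0$ in probability, it suffices to prove (a) for the new $u_\eps$. By Corollary~\ref{c:ident}, almost surely and at almost every time in $[0,\tau]$,
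\begin{align*}
N&=F(\bar u)+G(\bar u)\,\partial_xw+\sum_ke^{ik\cdot w}G_k\bar\xi_k\;,\\
N_\eps&=F(u_\eps)+G(u_\eps)D_\eps w_\eps+\sum_ke^{ik\cdot w_\eps}G_k\xi^\eps_k\;.
\end{align*}
We collect the random inputs in
\begin{align*}
A_\eps(t)&=1+\|X_\eps\|_\beta+\sum_k\jb k^2|G_k|\Bigl(\|\bar\xi_k\|_{-\gamma}+\|\xi^\eps_k\|_{-\gamma}+\eps^{-\lambda}\|\xi^\eps_k-\bar\xi_k\|_{-\gamma-\lambda}\Bigr)\;,\\
B_\eps&=\int_0^TA_\eps^p\,dt+\eps^{-\lambda}\sup_{t\le T}\|X-X_\eps\|_{\C^0}+\|w(0)\|_{\C^\eta}+\|w_\eps(0)\|_{\C^\eta}+\sup_{t\le\tau}\|\bar v\|_1\;.
\end{align*}
The family $(B_\eps)$ is tight. This follows from Proposition~\ref{p:waves} (used with $\lambda$ and with $0$), Lemma~\ref{l:X}, the assumption on the initial values, and (R1). We fix $R$ and argue pathwise on the event $\{B_\eps\le R\}$, with deterministic constants that may depend on $R$ and $K$.

\medskip\noindent\emph{Step 2: the initial values.}
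We have $U-U_\eps=S_t(w(0)-w_\eps(0))+(S_t-S^\eps_t)w_\eps(0)$ and $\|w(0)-w_\eps(0)\|_{\C^0}\lesssim\mathcal D_\eps$. Since $S_t$ is a contraction on $\C^0$, Lemma~\ref{l:mult} gives, for $a\in[\beta,1]$,
\[
\|U-U_\eps\|_{\C^0}\lesssim\mathcal D_\eps\;,\qquad\|U-U_\eps\|_\gamma\lesssim t^{-\gamma/2}\mathcal D_\eps\;,\qquad\|U\|_a+\|U_\eps\|_a\lesssim t^{(\beta-a)/2}\;.
\]
The function $\rho(t)=\|\bar v(t)-v_\eps(t)\|_\gamma$ vanishes at $0$. It is continuous on $[0,\tau]$, because $\bar v$ is continuous in $\C^0$ and bounded in $\C^1$. Let $\tau'=\tau\wedge\inf\{t\le\tau:\rho(t)\ge1\}$ and $E(t)=\rho(t)+\mathcal D_\eps$. For $t\in(0,\tau']$ we obtain
\begin{equation}\label{e:apriori}
\begin{gathered}
\|w\|_1\lesssim t^{-\gamma/2}\;,\qquad\|w\|_\gamma+\|w_\eps\|_\gamma\lesssim t^{-\kappa}\;,\qquad\|u_\eps\|_\beta\lesssim A_\eps\;,\\
\|w-w_\eps\|_\gamma\lesssim t^{-\gamma/2}E\;,\qquad\|\bar u-u_\eps\|_{\C^0}\lesssim E\;.
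\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: the nonlinearity.}
Write $N-N_\eps=J_1+J_2+J_3+J_4$, where
\begin{align*}
J_1&=F(\bar u)-F(u_\eps)+\bigl(G(\bar u)-G(u_\eps)\bigr)\partial_xw\;,&J_3&=\sum_ke^{ik\cdot w}G_k(\bar\xi_k-\xi^\eps_k)\;,\\
J_2&=G(u_\eps)\bigl((\partial_x-D_\eps)w+D_\eps(w-w_\eps)\bigr)\;,&J_4&=\sum_k(e^{ik\cdot w}-e^{ik\cdot w_\eps})G_k\xi^\eps_k\;.
\end{align*}
By \eqref{e:comp}, $\|e^{ik\cdot w}\|_1\lesssim\jb k(1+\|w\|_1)$. Since $H^\gamma$ is an algebra and
\[
e^{ik\cdot w}-e^{ik\cdot w_\eps}=ik\cdot(w-w_\eps)\int_0^1e^{ik\cdot(rw+(1-r)w_\eps)}\,dr\;,
\]
this difference is bounded in $H^\gamma$ by a multiple of $\jb k^2\|w-w_\eps\|_\gamma(1+\|w\|_\gamma+\|w_\eps\|_\gamma)$. We bound $J_1$ in $L^2$. To $J_2$, $J_3$ and $J_4$ we apply the second inequality in \eqref{e:prod} with $b=\gamma+\lambda<1$ and with $a=\beta$, $a=b$ and $a=\gamma$ respectively. Using also \eqref{e:D} for $J_2$, we get
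\begin{align*}
\|J_1\|_0&\lesssim\|\bar u-u_\eps\|_{\C^0}(1+\|w\|_1)\;,\\
\|J_2\|_{-\gamma-\lambda}&\lesssim(1+\|u_\eps\|_\beta)\bigl(\eps^\lambda\|w\|_1+\|w-w_\eps\|_\gamma\bigr)\;,\\
\|J_3\|_{-\gamma-\lambda}&\lesssim\eps^\lambda A_\eps(1+\|w\|_1)\;,\\
\|J_4\|_{-\gamma-\lambda}&\lesssim A_\eps\|w-w_\eps\|_\gamma(1+\|w\|_\gamma+\|w_\eps\|_\gamma)\;.
\end{align*}
Likewise, \eqref{e:prod} with $a=b=\gamma$ gives $\|N\|_{-\gamma}\lesssim A_\eps(1+\|w\|_1)$. Inserting \eqref{e:apriori}, we find for almost every $t\le\tau'$
\begin{equation}\label{e:N}
\eps^\lambda\|N\|_{-\gamma}+\|N-N_\eps\|_{-\gamma-\lambda}\lesssim t^{-\gamma/2-\kappa}A_\eps E\;.
\end{equation}

\medskip\noindent\emph{Step 4: Gronwall's lemma.}
By \eqref{e:mild} and \eqref{e:mildeps},
\[
\bar v(t)-v_\eps(t)=\int_0^t\Bigl[(S_{t-s}-S^\eps_{t-s})N(s)+S^\eps_{t-s}(N-N_\eps)(s)\Bigr]\,ds\;.
\]
Hence \eqref{e:S} with $a=-\gamma-\lambda$ and $b=\gamma$, together with \eqref{e:N}, gives for $t\le\tau'$
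\[
\rho(t)\lesssim\int_0^t(t-s)^{-\gamma-\lambda/2}\,s^{-\gamma/2-\kappa}A_\eps(s)E(s)\,ds\;.
\]
The exponents $\gamma+\frac\lambda2$ and $\frac\gamma2+\kappa$ are positive and add up to $1-\frac\kappa2=1-\frac1p$. The norm of the kernel in $L^{p/(p-1)}(0,t)$ is therefore finite and independent of $t$. By H\"older's inequality,
\[
E(t)^p\lesssim\mathcal D_\eps^p+\int_0^tA_\eps(s)^pE(s)^p\,ds\;.
\]
Since $\int_0^TA_\eps^p\le R$, Gronwall's lemma yields $E\lesssim\mathcal D_\eps$ on $[0,\tau']$. Together with \eqref{e:apriori}, this provides a constant $C_R$ such that $\rho\le C_R\mathcal D_\eps$ on $[0,\tau']$ and $\mathcal E_\eps(\tau')\le C_R\mathcal D_\eps$. If $C_R\mathcal D_\eps<1$, then $\tau'=\tau$ by continuity of $\rho$. Thus, for $M>C_R$,
\[
\PP\bigl[\mathcal E_\eps(\tau)\ge M\mathcal D_\eps\bigr]\le\PP[B_\eps>R]+\PP[C_R\mathcal D_\eps\ge1]\;.
\]
Letting $\eps\to0$, then $M\to\infty$ and then $R\to\infty$ proves (a).

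\medskip\noindent\emph{Step 5: the stopping times.}
Under the hypothesis of (b), part (a) shows that $\PP[\mathcal E_\eps(\tau^*_K\wedge K)\ge r_\eps]\to0$ for every integer $K$. Choose $\eps_K\downarrow0$ such that this probability is at most $1/K$ for $\eps\le\eps_K$. For $\eps\le\eps_1$, let $K(\eps)$ be the largest $K$ with $\eps\le\eps_K$. Then $K(\eps)\to\infty$, so the stopping times $\tau_\eps=\tau^*_{K(\eps)}\wedge K(\eps)$ converge to $\tau^*$ and satisfy \eqref{e:main}. The last assertion of the theorem follows by taking $\lambda\in(\frac12-\alpha,\frac12)$ and using Markov's inequality.
\end{proof}

\appendix
\section{Bounds on the Fourier multipliers}\label{s:app}

Assumption~\ref{a:g} gives both $iyg(y)=\int(e^{iyz}-1)\,\mu(dz)$ and $iy(g(y)-1)=\int(e^{iyz}-1-iyz)\,\mu(dz)$. Together with Assumption~\ref{a:h}, this implies
\begin{equation}\label{e:symb}
|g(y)-1|+|h(y)-1|\lesssim1\wedge|y|\;,\qquad y\neq0\;.
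\end{equation}
The operator $S^\eps_t-S_t$ has symbol $d_r(\eps\ell)$, where $r=t/\eps^2$ and $d_r(y)=e^{-ry^2m(y)}-e^{-ry^2}$. For $|y|\le\delta$ we have $|m(y)-1|\lesssim|y|$, so the mean value theorem gives $|d_r(y)|\lesssim r|y|^3e^{-c_mry^2}$. For all $y$ we have $|d_r(y)|\le e^{-c_mry^2}$. Hence, uniformly in $r>0$,
\begin{equation}\label{e:d}
|d_r(y)|\lesssim(1\wedge|y|)\,e^{-c_mry^2/2}\;.
\end{equation}

\begin{lemma}\label{l:mult}
Let $\lambda\in[0,1)$, $a\le b$, $\eta\in(\lambda,1)$ and $T>0$. Uniformly in $t\in(0,T]$,
\begin{gather}
\|D_\eps f\|_a\lesssim\|f\|_{a+1}\;,\qquad\|(D_\eps-\partial_x)f\|_a\lesssim\eps^\lambda\|f\|_{a+1+\lambda}\;,\label{e:D}\\
\|S_tf\|_b+\|S^\eps_tf\|_b\lesssim t^{\frac{a-b}2}\|f\|_a\;,\qquad\|(S^\eps_t-S_t)f\|_b\lesssim\eps^\lambda t^{\frac{a-b}2}\|f\|_{a+\lambda}\;,\label{e:S}\\
\|(S^\eps_t-S_t)f\|_{\C^0}\lesssim\eps^\lambda\|f\|_{\C^\eta}\;.\label{e:Ssup}
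\end{gather}
\end{lemma}

\begin{proof}
The bounds \eqref{e:D} and \eqref{e:S} are read off from the symbols, using \eqref{e:symb}, \eqref{e:d} and $m\ge c_m$. To prove \eqref{e:Ssup}, note that $d_r$ is even and vanishes at $0$. Comparing Fourier coefficients gives
\[
(S^\eps_t-S_t)f=\sum_{j\ge0}\bigl(d_r(\eps j+\eps)-d_r(\eps j)\bigr)(f-P_jf)\;.
\]
The classical estimate $\|f-P_jf\|_{\C^0}\lesssim\jb j^{-\eta}\log(2+j)\|f\|_{\C^\eta}$ (see \cite[Chapter~II, \S10]{Zyg59}) bounds the last factor by a multiple of $\jb j^{-\lambda}\|f\|_{\C^\eta}$. On $[0,\delta]$,
\[
d_r'(y)=-2ry\,d_r(y)-r\bigl(2y(m(y)-1)+y^2m'(y)\bigr)e^{-ry^2m(y)}\;,
\]
so that $|d_r'(y)|\lesssim ry^2e^{-c_mry^2/2}\lesssim1$. The terms with $\eps(j+1)\le\delta$ therefore contribute at most a multiple of $\eps\sum_{j<\delta/\eps}\jb j^{-\lambda}\lesssim\eps^\lambda$. In the remaining terms $\jb j^{-\lambda}\lesssim\eps^\lambda$, and the increments of $d_r$ have a uniformly bounded absolute sum by Assumption~\ref{a:m}.
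\end{proof}

\begin{thebibliography}{FGGR16}

\bibitem[CG16]{CG16}
R.~Catellier and M.~Gubinelli.
Averaging along irregular curves and regularisation of ODEs.
\emph{Stochastic Process. Appl.} \textbf{126} (2016), 2323--2366.

\bibitem[DG01]{DG01}
A.~M.~Davie and J.~G.~Gaines.
Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations.
\emph{Math. Comp.} \textbf{70} (2001), 121--134.

\bibitem[DPD03]{DPD03}
G.~Da~Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations.
\emph{Ann. Probab.} \textbf{31} (2003), 1900--1916.

\bibitem[FG02]{FG02}
F.~Flandoli and M.~Gubinelli.
The Gibbs ensemble of a vortex filament.
\emph{Probab. Theory Related Fields} \textbf{122} (2002), 317--340.

\bibitem[FGGR16]{FGGR16}
P.~K.~Friz, B.~Gess, A.~Gulisashvili and S.~Riedel.
The Jain--Monrad criterion for rough paths and applications to random Fourier series and non-Markovian H\"ormander theory.
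\emph{Ann. Probab.} \textbf{44} (2016), 684--738.

\bibitem[FGGT02]{FGGT}
F.~Flandoli, M.~Giaquinta, M.~Gubinelli and V.~M.~Tortorelli.
On a relation between stochastic integration and geometric measure theory.
arXiv:math/0211458 (2002).

\bibitem[FV10]{FV10}
P.~Friz and N.~Victoir.
Differential equations driven by Gaussian signals.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{46} (2010), 369--413.

\bibitem[Gub04]{Gub04}
M.~Gubinelli.
Controlling rough paths.
\emph{J. Funct. Anal.} \textbf{216} (2004), 86--140.

\bibitem[Gub10]{Gub10}
M.~Gubinelli.
Ramification of rough paths.
\emph{J. Differential Equations} \textbf{248} (2010), 693--721.

\bibitem[Hai11]{Hai11}
M.~Hairer.
Rough stochastic PDEs.
\emph{Comm. Pure Appl. Math.} \textbf{64} (2011), 1547--1585. arXiv:1008.1708.

\bibitem[HM12]{HM12}
M.~Hairer and J.~Maas.
A spatial version of the It\^o--Stratonovich correction.
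\emph{Ann. Probab.} \textbf{40} (2012), 1675--1714.

\bibitem[HM16]{HM16}
M.~Hairer and K.~Matetski.
Optimal rate of convergence for stochastic Burgers-type equations.
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{4} (2016), 402--437. arXiv:1504.05134.

\bibitem[HMW14]{HMW14}
M.~Hairer, J.~Maas and H.~Weber.
Approximating rough stochastic PDEs.
\emph{Comm. Pure Appl. Math.} \textbf{67} (2014), 776--870.

\bibitem[HX19]{HX19}
M.~Hairer and W.~Xu.
Large scale limit of interface fluctuation models.
\emph{Ann. Probab.} \textbf{47} (2019), 3478--3550.

\bibitem[Jan97]{Jan97}
S.~Janson.
\emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[Zyg59]{Zyg59}
A.~Zygmund.
\emph{Trigonometric Series}, Vol.~I, second edition. Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
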